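\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The least genus of a \textit{dessin d'enfant} for the $n$-qubit Pauli geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planat, Giorgetti, Holweck and Saniga found that the commutation geometry of two qubits, the generalized quadrangle GQ(2,\,2), can be recovered from a \textit{dessin d'enfant} on the sphere. For every sufficiently large $n$ we determine exactly the least genus of a \textit{dessin} that does the same for $n$ qubits, that is, for the symplectic polar space $W(2n-1,2)$. It equals $2+(4^n-21\cdot2^a-28\cdot2^b-36\cdot2^c)/84$, where $a,b,c$ are explicit linear functions of $n$ on each residue class modulo $7$. The optimal \textit{dessins} share one passport, and there are $2^{\Theta(n^2)}$ of them. For the hyperbolic and elliptic quadrics, which continue GQ(2,\,1) and GQ(2,\,4), the least genus is $N/84-\Theta(N^{4/7})$, where $N$ is the number of points. The construction glues representations of the $(2,3,7)$ triangle group without decreasing the dimension of the fixed space of any generator.
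\end{abstract}

\section{Introduction}

A bicolored graph drawn on a closed oriented surface determines two permutations of its edges, the rotations about the black and about the white vertices. The group they generate may preserve a point-line geometry on the set of edges. Planat, Giorgetti, Holweck and Saniga \cite{PGHS} showed that many geometries of quantum contextuality arise in this way from Grothendieck's \textit{dessins d'enfants}. They catalogued the cases with at most $12$ edges and added larger examples, choosing a \textit{dessin} of genus zero whenever they could. Their list contains the three slim generalized quadrangles GQ(2,\,1), GQ(2,\,2) and GQ(2,\,4). Later work reached the generalized hexagons of order two \cite{Planat} and many further geometries attached to small simple groups \cite{PZ}.

Each of the three quadrangles begins an infinite family. These are the hyperbolic quadrics, the symplectic polar spaces and the elliptic quadrics over $\F_2$, all realized by Pauli observables. Our aim is to find the simplest surface on which a \textit{dessin} for such a geometry can be drawn. Some \textit{dessin} exists, because the finite simple classical groups are generated by an involution and one other element \cite{MSW}; compare \cite{PZ}. Its genus must tend to infinity with the number $N$ of points \cite{FM}, and a primitive point action of a classical group has genus greater than $2$ once $N\ge10^4$ \cite{FGM}. In the other direction, Lucchini and Tamburini \cite{LT} proved that $\Sp_{2n}(q)$ and $\Omega^+_{2n}(q)$ are $(2,3,7)$-generated for $n\ge371$, which gives genus at most $1+N/84$. We obtain the exact minimum for the symplectic spaces of large rank, and the order of the second term for both families of quadrics.

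Section \ref{sec:dessins} fixes the definitions and states the results. Section \ref{sec:lower} proves the lower bounds. Section \ref{sec:build}, the main part, starts from six small representations and assembles them into \textit{dessins} that meet those bounds. Section \ref{sec:end} lists what remains open.

\section{\textit{Dessins d'enfants} and the Pauli geometries}
\label{sec:dessins}

\subsection*{Dessins and their genus}

A \textit{dessin} with $N$ edges is given by permutations $\alpha,\beta,\gamma$ of the edges such that $\alpha\beta\gamma=1$ and $P=\langle\alpha,\beta\rangle$ is transitive. Their cycles are the black vertices, the white vertices and the faces, and the three cycle structures form the \textit{passport}. If $\cyc$ counts cycles, the genus $g$ satisfies
\begin{equation}\label{euler}
2g-2=N-\cyc(\alpha)-\cyc(\beta)-\cyc(\gamma).
\end{equation}
The \textit{dessins} of \cite{PGHS} are \textit{pre-clean}, meaning that $\beta^2=1$. Those we construct are pre-clean too, but our lower bounds do not assume it.

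The triangle group $\Delta=\langle x,y\mid x^2=y^3=(xy)^7=1\rangle$ is perfect. We write $z=xy$, and all maps act on the left. A transitive action of $\Delta$ gives a pre-clean \textit{dessin} with $\alpha=y$ and $\beta=x$. If $f_h$ is the number of fixed points of $h$, then \eqref{euler} becomes
\begin{equation}\label{hurwitz}
84(g-1)=N-21f_x-28f_y-36f_z .
\end{equation}
A \textit{dessin} has \textit{type $(2,3,7)$} if $\alpha,\beta,\gamma$ have these orders in some arrangement. It then yields an action of $\Delta$ with the same group and the same three cycle structures.

\subsection*{The geometries of $n$ qubits}

Up to phase, the $n$-qubit Pauli operators form a space $V=\F_2^d$ with $d=2n$. Two of them commute when they are orthogonal for a symplectic form $(\,,)$ \cite{SP}. The polar space $\cW_n=W(2n-1,2)$ has the $4^n-1$ nonzero vectors as points, and the triples $\{p,p',p+p'\}$ with $(p,p')=0$ as lines. By a \textit{quadratic form} we always mean one whose polarization is the given symplectic form. The points where it vanishes form a quadric $\cQ_n^\pm=Q^\pm(2n-1,2)$. Thus $\cQ_2^+$, $\cW_2$ and $\cQ_3^-$ are GQ(2,\,1), GQ(2,\,2) and GQ(2,\,4). The collineation groups are $\Sp_d(2)$ and $\mathrm{O}^\pm_d(2)$.

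A \textit{dessin} \textit{preserves} a geometry if its edges can be identified with the points so that $P$ consists of collineations. It \textit{generates} the geometry if, in addition, the rule of \cite{PGHS} recovers it. This means that the collinear pairs are those whose pointwise stabilizer in $P$ has a given isomorphism type, and that the lines are the fixed sets of these stabilizers.

For large $n$, a \textit{dessin} with $P=\Sp_d(2)$ acting on $\cW_n$, or $P=\Omega_d^\pm(2)$ acting on $\cQ_n^\pm$, generates that geometry. Indeed, by Witt's theorem the collinear and the non-collinear ordered pairs form two orbits. These have different sizes, and the stabilizer of a collinear pair fixes only the line through it.

\subsection*{The least genus}

\begin{theorem}\label{thm:W}
Let $n$ be sufficiently large, and take $a,b,c$ from Table \ref{tab:main}.
\begin{enumerate}
\item[(i)] Every dessin preserving $\cW_n$ has genus at least
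\[
g_n=2+\frac{4^n-21\cdot2^a-28\cdot2^b-36\cdot2^c}{84}.
\]
In case of equality its passport is, up to the order of the entries,
\[
\bigl[\,3^{(4^n-2^b)/3}\,1^{2^b-1},\quad 2^{(4^n-2^a)/2}\,1^{2^a-1},\quad 7^{(4^n-2^c)/7}\,1^{2^c-1}\,\bigr].
\]
\item[(ii)] There are $2^{\Theta(n^2)}$ non-isomorphic pre-clean dessins of genus $g_n$ that have group $\Sp_{2n}(2)$ and generate $\cW_n$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l||c|l|}
\hline
$n$ & $a$ & $b$ & $c$ & defect $\sigma$ & special blocks\\
\hline
$7k$   & $8k-1$ & $4k$   & $2k$   & $(1,0,1)$ & $M_2$\\
$7k+1$ & $8k-1$ & $4k+6$ & $2k-4$ & $(1,4,0)$ & $M_1,M_4,M_4$\\
$7k+2$ & $8k+1$ & $4k+4$ & $2k-2$ & $(1,2,0)$ & $M_1,M_4$\\
$7k+3$ & $8k+3$ & $4k+2$ & $2k$   & $(1,0,0)$ & $M_1$\\
$7k+4$ & $8k+3$ & $4k+2$ & $2k+2$ & $(1,0,2)$ & $M_3$\\
$7k+5$ & $8k+4$ & $4k+6$ & $2k-2$ & $(2,2,0)$ & $M_1,M_1,M_4$\\
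$7k+6$ & $8k+6$ & $4k+4$ & $2k$   & $(2,0,0)$ & $M_1,M_1$\\
\hline
\end{tabular}
\caption{The optimal \textit{dessins} for $n$ qubits. The numbers $a,b,c$ are the dimensions of the fixed spaces of $x,y,z$. The last two columns are explained in Sections \ref{sec:lower} and \ref{sec:build}.}
\label{tab:main}
\end{table}

\begin{theorem}\label{thm:Q}
There are constants $c_1,c_2>0$ such that the following holds for all large $n$ and both signs. Let $N$ be the number of points of $\cQ_n^\pm$. Every dessin preserving $\cQ_n^\pm$ has genus at least $N/84-c_1N^{4/7}$, and some pre-clean dessin generating $\cQ_n^\pm$ has genus at most $N/84-c_2N^{4/7}$.
\end{theorem}

\subsection*{Results used in the proofs}

\textit{Scott's inequality} \cite{Scott}. Let $G=\langle h_1,h_2,h_3\rangle$ with $h_1h_2h_3=1$, and let $M$ be a finite-dimensional $G$-module. The fixed spaces satisfy
\[
\dim M^{h_1}+\dim M^{h_2}+\dim M^{h_3}\le\dim M+\dim M^G+\dim (M^*)^G .
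\]

\textit{Warning's second theorem} \cite{Warning}. If polynomials over $\F_2$ in $m$ variables have a common zero and their degrees sum to $D$, they have at least $2^{m-D}$ common zeros.

\textit{The theorems of Aschbacher and Liebeck} \cite{Asch,Liebeck}; see \cite[\S3.5 and \S5.2]{KL}. Let $d$ be large and let $H$ be $\Sp_d(2)$ or $\Omega_d^\pm(2)$. A proper subgroup of $H$ does at least one of the following.
\begin{enumerate}
\item[(a)] It is reducible, or normalizes a field of endomorphisms larger than $\F_2$, or (for $H=\Sp_d(2)$) preserves a quadratic form.
\item[(b)] It permutes the summands of a nontrivial direct sum decomposition of $V$.
\item[(c)] It lies in $\Sp(V')\times\Sp(V'')$, where $V=V'\otimes V''$.
\item[(d)] It lies in $\Sp_e(2)\wr S_t$ acting on a tensor power, where $d=e^t$ and $t\ge2$.
\item[(e)] It lies in an almost simple group whose socle is absolutely irreducible and either has order less than $2^{3d}$ or is alternating of degree $d+1$ or $d+2$.
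\end{enumerate}
The bound in (e) depends on the classification of finite simple groups. So do two other facts we use: their outer automorphism groups are solvable, and at most two of them have any given order.

\section{The lower bound and the optimal passport}
\label{sec:lower}

\subsection*{Reduction to type $(2,3,7)$}

As in \cite{FGM}, we combine fixed point ratios with Scott's inequality.

\begin{lemma}\label{lem:type}
Let $n$ be large, and consider a dessin preserving $\cW_n$ or $\cQ_n^\pm$. Then $P$ is irreducible on $V$. If $g\le1+N/84$, the dessin has type $(2,3,7)$.
\end{lemma}

\begin{proof}
The points form one orbit and span $V$, so a proper submodule contains no point. If $X$ were a proper nonzero submodule, so would be $X^\perp$. One of the two has dimension at least $3$ and hence contains a point, a contradiction.

Put $\nu(h)=\operatorname{rank}(h-1)$. A quadratic form on $V$ has $2^{j-1}+O(2^n)$ zeros in a subspace of dimension $j$. So in all three geometries, $h$ fixes a proportion $2^{-\nu(h)}+o(1)$ of the points, uniformly in $h$.

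Suppose there is a sequence of counterexamples with $n\to\infty$. Pass to a subsequence on which $\nu(h^j)$ is eventually constant or tends to infinity, for each $h\in\{\alpha,\beta,\gamma\}$ and each $j$. Since $\nu$ is subadditive, the $j$ for which it stays bounded form a subgroup $\mu_h\mathbb{Z}$. We put $\mu_h=\infty$ if this subgroup is zero, and then $\cyc(h)/N\to0$. If $\mu=\mu_h$ is finite, almost all points lie in cycles of length $\mu$ or of length at least $2\mu$. Hence
\begin{equation}\label{cyc}
\frac{\cyc(h)}{N}\le\frac{1+2^{-\nu(h^\mu)}}{2\mu}+o(1).
\end{equation}
By \eqref{euler} the three ratios $\cyc(h)/N$ sum to at least $41/42$. Thus $\sum_h1/\mu_h\ge41/42$.

A linear map whose invariant factors have degrees $d_i$ has a centralizer of dimension $\sum_{i,j}\min(d_i,d_j)$. This number does not increase on passing to an invariant subspace. On $\ker(h^\mu-1)$, which has bounded codimension, all $d_i$ are at most $\mu$. So the centralizer of $h$ in $\End V$ has dimension at least $d^2/\mu_h-O(d)$. Scott's inequality for $\End V$ bounds the sum of the three dimensions by $d^2+2d$. Thus $\sum_h1/\mu_h\le1$.

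It follows that the $\mu_h$ form the triple $(2,3,7)$ or one of
\[
(1,\infty,\infty),\quad(2,2,\infty),\quad(2,3,6),\quad(2,4,4),\quad(3,3,3).
\]
If some finite $\mu_h$ had $h^{\mu_h}\ne1$, then \eqref{cyc} would bound the sum of the ratios by $27/28+o(1)<41/42$. So $h^{\mu_h}=1$ whenever $\mu_h$ is finite.

In the five displayed cases $P$ is therefore cyclic, dihedral or a quotient of a Euclidean triangle group. It has an abelian normal subgroup $K$ of index at most $6$, and $|K|$ is odd by Clifford's theorem. Now $V$ is an orthogonal sum of nondegenerate irreducible $K$-modules and of dual pairs of irreducible $K$-modules. On a summand of dimension $2j$, the group $K$ induces at most $2^j+1\le3^j$ maps. Hence $|P|\le6\cdot3^n<N$, contrary to transitivity.
\end{proof}

\subsection*{Three inequalities}

From now on a \textit{module} is an $\F_2\Delta$-module with an invariant symplectic form; its submodules and quotients need not carry such a form. Let $d$ be its dimension and $a,b,c$ the dimensions of the fixed spaces of $x,y,z$. Its \textit{defect} is $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, where
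\[
\sigma_1=d-a-b-c,\qquad \sigma_2=b-\frac{d-c}{3},\qquad \sigma_3=\frac{d+c}{2}-a .
\]
The defect is additive in direct sums. Solving for $a,b,c$ gives
\begin{equation}\label{abc}
\begin{aligned}
7a&=4d-3\sigma_1-3\sigma_2-4\sigma_3,\\
7b&=2d+2\sigma_1+9\sigma_2-2\sigma_3,\\
7c&=d-6\sigma_1-6\sigma_2+6\sigma_3 .
\end{aligned}
\end{equation}
The next lemma applies Scott's inequality to auxiliary modules, a method used in \cite{VZ,PT} to show that certain groups are not $(2,3,7)$-generated.

\begin{lemma}\label{lem:defect}
If $V$ is an irreducible module with $d>6$, then $\sigma_1,\sigma_2,\sigma_3$ are nonnegative integers and $\sigma_2$ is even. If $V$ has no invariant quadratic form, then $\sigma_1\ge1$.
\end{lemma}

\begin{proof}
Since $V$ is self-dual and defined over $\F_2$, each primitive seventh root of unity is an eigenvalue of $z$ with multiplicity $(d-c)/6$. The fixed spaces of $y$ and $z$ are nondegenerate, so $b$ and $c$ are even. This gives the integrality and the parity.

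Scott's inequality for $V$ reads $\sigma_1\ge0$. The groups $\mathrm{SL}_2(8)$ and $\mathrm{SL}_3(2)$ are quotients of $\Delta$, so we may also apply it to $V\otimes\F_8^2$ and $V\otimes\F_2^3$. Neither these nor their duals have nonzero invariants, because $V$ is irreducible and $d>6$. The Jordan forms of $x,y,z$ give, respectively,
\[
d+(d-b)+\frac{d-c}{3}\le2d,\qquad (d+a)+d+\frac{d-c}{2}\le3d .
\]
These are $\sigma_2\ge0$ and $\sigma_3\ge0$.

Finally, let $\hat V$ be the space of dimension $d+1$ consisting of the linear forms and the quadratic forms on $V$. Every isometry $h$ fixes a quadratic form. Indeed, for any quadratic form $Q$, the linear form $Q\circ h+Q$ vanishes on $V^h$, so it equals $\ell\circ h+\ell$ for a linear form $\ell$. Thus $x,y,z$ have fixed spaces of dimensions $a+1,b+1,c+1$ on $\hat V$. The dual of $\hat V$ has a one-dimensional space of invariants. If $\hat V$ has none, Scott's inequality gives $a+b+c+3\le d+2$.
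\end{proof}

\subsection*{Proof of the lower bounds}

By Lemma \ref{lem:type} we need only consider irreducible modules. For $\cW_n$, transitivity excludes an invariant quadratic form, and \eqref{hurwitz} becomes
\begin{equation}\label{genus}
g=2+\frac{4^n-\Phi}{84},\qquad\Phi=21\cdot2^a+28\cdot2^b+36\cdot2^c .
\end{equation}
We maximize $\Phi$ subject to Lemma \ref{lem:defect}. By \eqref{abc}, the number $D=3\sigma_1+3\sigma_2+4\sigma_3=8n-7a$ is congruent to $n$ modulo $7$. With $\sigma_1\ge1$, its least values for $n\equiv0,1,\dots,6$ are $7,15,9,3,11,12,6$. Among the defects with this value of $D$, the one in Table \ref{tab:main} is the only one that maximizes $2\sigma_1+9\sigma_2-2\sigma_3$. So the table gives the largest $a$, say $a^*$, and for that $a$ the largest $b$.

An involution has $a\ge n$, so $b,c\le n$. If $a<a^*$, then $\Phi\le21\cdot2^{a^*-1}+64\cdot2^n<21\cdot2^{a^*}$ for large $n$. If $a=a^*$, then $\sigma$ is bounded, so $b=2d/7+O(1)$ and $c=d/7+O(1)$, and a smaller $b$ gives a smaller $\Phi$. This proves Theorem \ref{thm:W}(i).

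For a quadric, Lemma \ref{lem:defect} gives $a\le4d/7$ and $b,c\le n$. Hence $f_x,f_y,f_z=O(N^{4/7})$, and \eqref{hurwitz} gives the lower bound of Theorem \ref{thm:Q}. \qed

\section{Optimal \textit{dessins} from six small blocks}
\label{sec:build}

\subsection{Gluing along a port}

Higman and Conder \cite{Conder} join permutation representations of $\Delta$ along \textit{handles}, and linear versions of this operation underlie \cite{LTW,LT}. Each such join decreases the fixed space of $x$. We can afford only a bounded number of them, so we also need an operation that loses nothing. Both are cases of the following identity. Put
\[
\tx=y^{-1}xy,\qquad \Lambda=1+x+\tx,\qquad\text{so that}\qquad\Lambda^2=1+x\tx+(x\tx)^{-1}.
\]

\begin{lemma}\label{lem:glue}
Let $\kappa$ be an isometry of a module. Suppose that conjugation by $x$ and by $\tx$ inverts $\kappa$, and that $\kappa$ commutes with $\kappa'=y\kappa y^{-1}$. Keeping $y$ and replacing $x$ by $\kappa\kappa'x$ gives a module in which $z$ is replaced by $\kappa z\kappa^{-1}$.
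\end{lemma}

\begin{proof}
Since $\tx$ inverts $\kappa$, the element $x$ inverts $\kappa'$. Hence $(\kappa\kappa'x)^2=1$ and $\kappa\kappa'xy=\kappa x\kappa'^{-1}y=\kappa xy\kappa^{-1}$.
\end{proof}

A \textit{port} is a nondegenerate subspace $Y$, invariant under $x$ and $\tx$, such that $Y\perp yY$ and $\omega=x\tx|_Y$ satisfies $\omega^2+\omega+1=0$. The spaces $Y$, $yY$ and $y^{-1}Y$ are then pairwise orthogonal. The map $\omega$ makes $Y$ a vector space over $\F_4$, on which $x$ and $\tx$ are antilinear and $\Lambda^2=0$. The port is \textit{isolated} if $\Lambda$ is invertible on $Y^\perp$. In that case the orthogonal projection $e$ onto $Y$ is a polynomial in $\Lambda$. A \textit{block} is a module generated by an isolated port of dimension $2$ over $\F_2$.

Let $\kappa$ be an $\F_4$-linear isometry of a port $Y$ that is inverted by $x$, extended by the identity on $Y^\perp$. Then $\tx$, which equals $x\omega$ on $Y$, also inverts $\kappa$, and $\kappa'$ is supported on $yY$. So Lemma \ref{lem:glue} applies. We call the result a \textit{twist}.

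\begin{lemma}\label{lem:twist}
After a twist, $Y$ is still a port with the same $\omega$, and $x$ is unchanged on $(Y+yY)^\perp$. The numbers $a,b,c$ and the invariant quadratic forms are unchanged.
\end{lemma}

\begin{proof}
On $Y$ the maps $x,\tx$ become $\kappa x,\kappa\tx$, whose product is still $\omega$. They remain antilinear involutions, so each fixes a subspace of half the dimension. The action of $x$ on $yY$ is conjugate to that of $\tx$ on $Y$. Hence $a$ is unchanged, and so are $b$ and $c$ by Lemma \ref{lem:glue}. If $Q$ is invariant in either module, then for $p\in Y$ we have $Q(p)=Q(p+\omega p)=(p,\omega p)$. So $\kappa$ and $\kappa'$ preserve $Q$.
\end{proof}

A twist therefore does not alter the four operators
\[
y,\qquad e,\qquad \omega e,\qquad x(1-e-yey^{-1}).
\]
Let $\cA_0$ be the free algebra on four generators, acting through these operators on any module with a port.

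\begin{lemma}\label{lem:simple}
A block is a simple $\cA_0$-module.
\end{lemma}

\begin{proof}
Let $X$ be an $\cA_0$-submodule. If $eX=0$, then $X$ is orthogonal to $Y+yY$, so it is invariant under $x$ as well as $y$. As $Y$ generates the block, $X=0$. If $eX\ne0$, then $X$ contains $Y+yY$. It is again invariant under $x$, so it is the whole block.
\end{proof}

\subsection{Two blocks of defect zero}

For a $\Delta$-set of odd size, the subsets of even size form a module, with $(S,S')=|S\cap S'|\bmod2$. Its numbers $a,b,c$ are one less than the numbers of cycles of $x,y,z$. Table \ref{tab:perm} defines four such modules from small coset diagrams of the kind used in \cite{Conder}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
module & points & action and paths\\
\hline
$U$ & $15$ & $y=(1\,2\,3)(4\,5\,6)(7\,8\,9)(10\ 11\ 12)(13\ 14\ 15)$\\
 & & $x=(2\ 5)(4\ 7)(3\ 11)(9\ 10)(12\ 13)(14\ 15)$\\
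 & & $z=(1\ 5\ 6\ 7\ 8\ 10\ 3)(2\ 11\ 13\ 15\ 12\ 9\ 4)$\\
 & & $[1,4,7]$, $[6,9,10,2,5]$, $[3,11,15,14,13,12,8]$\\
\hline
$E$ & $15$ & $y=(1\,2\,3)(4\,5\,6)(7\,8\,9)(10\ 11\ 12)$\\
 & & $x=(3\ 4)(5\ 7)(6\ 10)(8\ 12)(9\ 13)(11\ 14)$\\
 & & $z=(1\ 2\ 4\ 7\ 12\ 6\ 3)(5\ 10\ 14\ 11\ 8\ 13\ 9)$\\
 & & $[1]$, $[15]$, $[2,6,10,14,11,7,5,12,8,13,9,4,3]$\\
\hline
$B$ & $7$ & $y=(1\,2\,3)(4\,5\,6)$, \ $x=(3\,4)(6\,7)$, \ $z=(1\,2\,4\,5\,7\,6\,3)$\\
 & & $[1]$, $[3,4]$, $[2,6,7,5]$\\
\hline
$\bar B$ & $7$ & $y=(1\,2\,3)(4\,5\,6)$, \ $x=(3\,4)(5\,7)$, \ $z=(1\,2\,4\,7\,5\,6\,3)$\\
 & & $[1]$, $[2,6]$, $[3,4,7,5]$\\
\hline
\end{tabular}
\caption{Four actions of $\Delta$. The brackets are the orbits of $\langle x,\tx\rangle$, written as paths whose consecutive points are exchanged alternately by $x$ and $\tx$.}
\label{tab:perm}
\end{table}

On the span of a path with $l\ge2$ points, $\Lambda$ is the tridiagonal matrix whose entries on the three diagonals are $1$, except for a $0$ at each end of the main diagonal. For $l=1$ it is the identity. When $3\nmid l$ it is invertible, and multiplication confirms that its symmetric inverse is given by
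\begin{equation}\label{green}
(\Lambda^{-1})_{ij}=\phi_i\,\phi_{l+1-j}\quad(i\le j),\qquad(\phi_1,\phi_2,\dots)=(1,0,1,\,1,0,1,\dots).
\end{equation}

\textit{The block $U$.} The even subsets of $\{1,4,7\}$ form a port $Y_U$. It is isolated, because $\Lambda$ fixes $\{1,4,7\}$ and the other paths have $5$ and $7$ points. For a $y$-invariant subspace $X\supseteq Y_U$, write $i\sim j$ if $i=j$ or $\{i,j\}\in X$. This is a $y$-invariant equivalence relation with $1\sim4\sim7$ and $3\sim6\sim9$. From $6\sim10$ we get $4\sim11$, and so
\begin{equation}\label{reach}
\text{if $X$ contains $x\{3,6\}=\{6,11\}$ and $x\{6,9\}=\{6,10\}$, then $\{1,6\}\in X$.}
\end{equation}
In that case the class of $1$ contains $10$ and $11$, so it is $y$-invariant and contains $1,\dots,12$. Since $x\{6,12\}=\{6,13\}$, the port generates $U$.

\textit{The block $C$.} Let $\F_4=\F_2(\epsilon)$, and let $C=\F_4^7$ with the form $\sum_i\Tr(p_i\bar p_i')$. Let $x$ and $y$ permute the coordinates as they permute the points of $B$, with three changes. The element $y$ multiplies the seventh coordinate by $\epsilon$, and $x$ acts on the first two coordinates by $p_1\mapsto\bar p_1$ and $p_2\mapsto\epsilon^2\bar p_2$. One turn around the $7$-cycle of $z$ sends $p_1$ to $\overline{\epsilon\cdot\epsilon^2\bar p_1}=p_1$, so $z^7=1$. The first coordinate is a port, and its images under the powers of $z$ span $C$. The element $x\tx$ permutes the other coordinates in a $2$-cycle and a $4$-cycle, each with an antilinear return map. So $(x\tx)^8=1$ there, and the port is isolated.

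Both blocks have $(d,a,b,c)=(14,8,4,2)$ and $\sigma=(0,0,0)$. The operator $\xi=eyxy^{-1}e$ comes from $\cA_0$. It vanishes on $C$. On $U$ it has rank one, sending $\{1,4\}$ to $\{1,7\}$ and $\{1,7\}$ to $0$. Hence $U$ and $C$ are not isomorphic as $\cA_0$-modules.

\subsection{Four special blocks}

A \textit{handle} is a vector $v$ such that $x$ fixes $v$ and $yv$. Its \textit{data} are the four bits
\[
q=(v,yv),\quad g_+=(yv,\Lambda^{-1}yv),\quad g_-=(y^{-1}v,\Lambda^{-1}y^{-1}v),\quad g_0=(yv,\Lambda^{-1}y^{-1}v).
\]
They are additive in orthogonal sums. Table \ref{tab:handles} lists the handles we use. In $U$ the vectors $v,yv,y^{-1}v$ lie in $Y_U^\perp$, and $\Lambda^{-1}$ is taken there. The first five rows follow from \eqref{green}, together with the fact that $\Lambda$ fixes the set of all points.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|c|}
\hline
module & $(d,a,b,c)$ & $\sigma$ & handle & $(q;g_+,g_-,g_0)$\\
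\hline
$U$ & $(14,8,4,2)$ & $(0,0,0)$ & complement of $\{1,4,7\}$ & $(1;0,0,1)$\\
$E$ & $(14,8,6,2)$ & $(-2,2,0)$ & $\{1,15\}$ & $(1;0,0,0)$\\
$B$ & $(6,4,2,0)$ & $(0,0,-1)$ & complement of $\{1\}$ & $(1;0,1,1)$\\
$\bar B$ & $(6,4,2,0)$ & $(0,0,-1)$ & complement of $\{1\}$ & $(1;1,0,1)$\\
$\bar B'$ & $(6,4,2,0)$ & $(0,0,-1)$ & $\{2,6\}$ & $(0;1,0,1)$\\
$A(\theta^4)$ & $(8,5,2,2)$ & $(-1,0,0)$ & $t+e_2$ & $(0;1,1,1)$\\
$A(\theta^6)$ & $(8,5,2,2)$ & $(-1,0,0)$ & $t+e_2$ & $(1;0,0,1)$\\
\hline
\end{tabular}
\caption{Handles and their data. Here $\bar B'$ is the module $\bar B$ with a different handle.}
\label{tab:handles}
\end{table}

\textit{The modules $A(\lambda)$.} Let $\F_8=\F_2(\theta)$ with $\theta^3=\theta+1$. The nonzero elements of trace zero are $\theta,\theta^2,\theta^4$. On $L=\F_8e_1\oplus\F_8e_2$ take the form $\Tr(\lambda\det(p,p'))$ and the $\F_8$-linear maps
\[
x_0e_1=e_1,\quad x_0e_2=\theta e_1+e_2,\qquad ye_1=e_2,\quad ye_2=e_1+e_2 .
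\]
Then $z_0=x_0y$ has eigenvalues $\theta^2$ and $\theta^5$. Let $A(\lambda)=L\perp\langle s,t\rangle$, where $(s,t)=1$ and both $x_0$ and $y$ fix $s$ and $t$. For $p\in L$ define an isometry $\eta_p$ by
\[
s\mapsto s,\qquad t\mapsto t+p,\qquad p'\mapsto p'+(p',p)s\quad(p'\in L).
\]
Write $T_v$ for the transvection $w\mapsto w+(w,v)v$. Then $\eta_p\eta_{p'}=\eta_{p+p'}T_s^{(p,p')}$. Put
\[
x=\eta_{e_2}x_0\eta_{e_2}=\eta_{\theta e_1}T_s^{\Tr(\lambda\theta)}x_0 .
\]
The values of $\det(e_1,z_0^ie_1)$ for $i=1,2,3$ are $1,\theta^3,\theta^2$, with sum $\theta^4$. Hence $(xy)^7$ is $T_s$ raised to the power
\[
\Tr(\lambda\theta)+\sum_{0\le i<j\le6}(z_0^i\theta e_1,z_0^j\theta e_1)=\Tr(\lambda\theta)+\Tr(\lambda\theta^6)=\Tr(\lambda\theta^5).
\]
This vanishes for $\lambda=\theta^4$ and $\lambda=\theta^6$, so these values give modules.

The vector $v=t+e_2$ is a handle, with $yv=v+e_1$ and $y^{-1}v=v+f$, where $f=e_1+e_2$. Thus $q=\Tr\lambda$. The map $\Lambda$ is the identity on $\langle v,s\rangle$, and $yv$ and $y^{-1}v$ have the same component in this plane. Its orthogonal complement is identified with $s^\perp/\langle s\rangle=L$. There $\Lambda e_1=e_1+\theta f$ and $\Lambda f=f+\theta e_1$, so $\Lambda^{-1}=\theta\Lambda$. Hence $g_+=g_-=\Tr(\lambda\theta^2)$ and $g_0=\Tr(\lambda\theta)$, as in the table.

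\textit{The joins.} Form the following orthogonal sums, and let $v$ be the sum of the handles of the summands.
\[
\begin{array}{c|l|c|c|c}
 & \text{sum} & \text{data of }v & \dim M_i & \sigma(M_i)\\ \hline
M_1 & U\perp A(\theta^4)\perp B\perp\bar B' & (0;0,0,0) & 34 & (1,0,0)\\
M_2 & U\perp A(\theta^4)\perp B & (0;1,0,1) & 28 & (1,0,1)\\
M_3 & U\perp A(\theta^6) & (0;0,0,0) & 22 & (1,0,2)\\
M_4 & U\perp E\perp B\perp\bar B & (0;1,1,1) & 40 & (0,2,0)
\end{array}
\]
Since $q=0$, Lemma \ref{lem:glue} applies with $\kappa=T_v$. Let $M_i$ be the resulting module. Its involution is
\[
x'p=xp+(p,v)v+(p,yv)yv .
\]

\begin{lemma}\label{lem:special}
Each $M_i$ is a block with port $Y_U$ and with the defect shown. The blocks $M_1,M_2,M_3$ have no invariant quadratic form.
\end{lemma}

\begin{proof}
Pairing with the $x$-fixed vectors $\{1,6\}$ and $\{6,8\}$ of $U$ shows that $v$ and $yv$ are independent modulo the image of $x-1$. As $x-1$ is self-adjoint, the join raises its rank by $2$. So it adds $(2,0,2)$ to the defect, which gives the last column.

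The vectors $v,yv,y^{-1}v$ are orthogonal to $Y_U$, which therefore remains a port. The join adds to $\Lambda$ the map $p\mapsto(p,yv)yv+(p,y^{-1}v)y^{-1}v$. This multiplies its determinant on $Y_U^\perp$ by $(1+g_+)(1+g_-)+g_0$, which is $1$ in all four cases. So the port is isolated.

Let $X$ be the submodule of $M_i$ generated by $Y_U$. The maps $x'$ and $x$ agree on the vectors $\{3,6\}$ and $\{6,9\}$ of $U$, so $\{1,6\}\in X$ by \eqref{reach}. Since $x'\{1,6\}=\{1,6\}+v$, we get $v\in X$. Hence $X$ is invariant under the old $x$, and it contains $U$ and the sum of the other handles. To conclude that $X=M_i$, it suffices to show that each other summand is generated by its handle, and that no two of them have a common simple quotient.

For $E,B,\bar B,\bar B'$, the images of the handle under $\Delta$ span all even subsets. In $A(\lambda)$, the submodule $X'$ generated by the handle contains $e_1$. The map $(x_0-1)y$ multiplies $\F_8e_1$ by $\theta$, so $X'+\langle s\rangle=A(\lambda)$. If $s\notin X'$, then $X'^\perp$ is spanned by a $\Delta$-fixed vector outside $s^\perp$. The only such vectors fixed by $y$ are $t$ and $t+s$, and $x$ moves both. So $X'=A(\lambda)$.

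Now number the points of $B$ and $\bar B$ by $0,\dots,6$ along the cycle $z$, starting from the point $1$. Then $x$ becomes $(2\,6)(4\,5)$ in $B$ and $(2\,6)(3\,4)$ in $\bar B$. There are two $z$-invariant Fano planes, containing the lines $\{0,1,3\}$ and $\{0,1,5\}$ respectively. The complements of their lines span the only two proper nonzero $z$-invariant subspaces. In $B$ the element $x$ preserves only the first plane, and in $\bar B$ only the second. So each of $B,\bar B$ has a unique simple quotient, of dimension $3$, and $z$ has different characteristic polynomials on the two.

On these quotients $\Delta$ acts nontrivially and $y$ fixes a nonzero vector. They are not composition factors of $A(\lambda)$, since $y$ fixes no nonzero vector of $L$. Nor are they quotients of $E$. The commutator $x\tx$ has order $13$ on $E$, so it would act trivially on a quotient of dimension $3$, and then so would the perfect group $\Delta$. Thus $M_i$ is a block.

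Finally, $h\mapsto\operatorname{rank}(h-1)\bmod2$ is a homomorphism on the isometry group of a quadratic form (the Dickson invariant), so it vanishes on perfect subgroups. In $M_1,M_2,M_3$ the rank $d-a=\sigma_1+b+c$ of $x'-1$ is odd.
\end{proof}

\subsection{Assembling the blocks}

Fix a nonempty list of special blocks, and let $j\ge1$ be the number of times that one of them occurs. Let $V_2$ be the orthogonal sum of these blocks and of enough copies of $C$ to make $l$ blocks in all. Let $Y_2$ be the sum of their ports. Let $V_1=U\otimes\F_{2^m}$, regarded as a module over $\F_2$ by taking the trace of its form, with port $Y_1=Y_U\otimes\F_{2^m}$. The defect of $V=V_1\perp V_2$ is the sum of the defects in the list.

\begin{lemma}\label{lem:many}
Let $m$ be large and coprime to $j$, and let $m/200\le l\le m/100$. Twisting $V$ along $Y=Y_1\perp Y_2$ produces at least $2^{m^2/400}$ pairwise non-isomorphic absolutely irreducible modules.
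\end{lemma}

\begin{proof}
\textit{Step 1: a twist of $V_1$.} Choose $\tau$ with $\F_{2^m}=\F_2(\tau)$, and put $\kappa_1=(1+\omega\tau)(1+\omega^2\tau)^{-1}$ on $Y_1$. Taking adjoints and conjugating by $x$ both fix $\tau$ and exchange $\omega$ with $\omega^2$. So $\kappa_1$ is an isometry inverted by $x$, and we twist by it.

On the orthogonal complement of $Y_1$ in $V_1$, the new $(1+\tau+\tau^2)\Lambda$ is a $12\times12$ matrix over $\F_{2^m}$. Its entries are fixed polynomials in $\tau$ over $\F_2$, of degree at most $2$. Its determinant is a polynomial of degree at most $24$ with nonzero constant term, since $Y_U$ is isolated. So $Y_1$ remains isolated when $m>24$. From now on $x_1$, $\tx_1$ and $\Lambda_1$ denote the operators on $V$ after this twist.

\textit{Step 2: a twist that links $V_2$ to $V_1$.} Choose an $\F_4$-basis $w_1,\dots,w_l$ of $Y_2$ fixed by $x_1$. The $x_1$-fixed vectors of $Y_1$ form a space of dimension $m$ over $\F_2$. Choose independent vectors $u_1,\dots,u_l$ in it, let $I$ be their $\F_4$-span, and put $J=yI+y^{-1}I$. We require
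\begin{equation}\label{iso}
(I,I)=0,\qquad(J,\Lambda_1^{-1}J)=0 .
\end{equation}
These conditions say that $2+16$ fixed bilinear forms vanish on all pairs $(u_i,u_{i'})$. Given $u_1,\dots,u_{i-1}$, they impose $18$ quadratic and at most $36(i-1)$ linear equations on $u_i$, all homogeneous. Warning's theorem gives at least $2^{m-36i}$ solutions, of which at most $2^{i-1}$ depend on the earlier vectors. So there are at least $2^{l(m-37l)}$ admissible sequences.

Let $u$ be the $\F_4$-linear map on $Y$ with $uw_i=u_i$ and $uY_1=0$, and let $u^*$ be its adjoint. Both commute with $x_1$, the map $u$ is injective on $Y_2$, and $u^*u=0$. Thus $R=u+u^*$ satisfies $R^2=uu^*$ and $R^3=0$. Put
\[
\kappa=1+R+\omega R^2 .
\]
Then $\kappa^*=x_1\kappa x_1=1+R+\omega^2R^2=\kappa^{-1}$, and we twist by $\kappa$.

\textit{Step 3: the port remains isolated.} On $Y^\perp$ this twist adds to $\Lambda_1$ the map
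\[
\delta=y(\kappa-1)y^{-1}x_1+y^{-1}(\kappa-1)y\,\tx_1 .
\]
Write $V_i'=V_i\cap Y^\perp$. From the form of $\kappa$, we have $\delta V_1'\subseteq V_2'+J$ and $\delta V_2'\subseteq J$. Also $\delta$ vanishes on $V_1'\cap J^\perp$, because $I$ is invariant under $x_1$ and $\tx_1$. By \eqref{iso}, $\delta$ therefore vanishes on $\Lambda_1^{-1}J$. Hence $(\Lambda_1^{-1}\delta)^3=0$, and $\Lambda_1+\delta$ is invertible.

\textit{Step 4: irreducibility.} Let $\cA$ be the algebra generated by the final $x$ and $y$. By Step 3 it contains $e$, and hence the image of $\cA_0$. By Lemmas \ref{lem:twist} and \ref{lem:simple}, $V$ is a semisimple $\cA_0$-module. Its isotypic component of type $U$ is $V_1$, since $C\not\cong U$ and the special blocks have other dimensions. So $\cA$ contains the projections $e_1',e_2'$ onto $Y_1,Y_2$. On $Y$ we have $x=\kappa x_1$, and therefore
\begin{equation}\label{pieces}
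e_2'xe_2'=x_1e_2',\qquad e_1'xe_2'=u\,x_1e_2',\qquad e_2'xe_1'=x_1e_2'\,u^* .
\end{equation}
Thus $\cA$ contains $u$ and $u^*$, then $\kappa$, and then $x_1e$.

The operators $\omega$ and $\xi$ generate $\End Y_U$, because $\xi$ has rank one. So the operators induced on $Y_1$ by $e_1'\cA e_1'$ include $\End(Y_U)\otimes1$, and in particular the untwisted $x$. They then include $\kappa_1$, and also $\tau$, since $(\kappa_1+1)^{-1}=\tau^{-1}+\omega^2$. These operators generate $\End(Y_U)\otimes\F_{2^m}$, which is irreducible on $Y_1$.

A nonzero submodule $X$ of $V$ contains a simple $\cA_0$-submodule, so it meets $Y$ nontrivially. Applying $e_1'$ or $u$ shows that it meets $Y_1$ nontrivially, and so contains $Y_1$. It then contains $u^*Y_1=Y_2$, and $X=V$ by Lemma \ref{lem:simple}.

The field $\End_\Delta V$ preserves the $x_1$-fixed vectors in the port of each isotypic component. Two of these spaces have the coprime dimensions $m$ and $j$. So the field is $\F_2$, and $V$ is absolutely irreducible.

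\textit{Step 5: counting.} An isomorphism between two of these modules respects $e$, which is determined by $\Lambda$. It therefore commutes with $\cA_0$ and respects \eqref{pieces}. So it carries one map $u$ to the other and commutes with $x_1e$. By Step 4 it acts on $Y_1$ as a scalar of $\F_{2^m}$, and on $Y_2$ it is $\F_4$-linear. Each isomorphism class thus contains at most $2^{m+2l^2}$ of the sequences. The number of classes is at least $2^{l(m-39l)-m}\ge2^{m^2/400}$.
\end{proof}

\subsection{The permutation group}

\begin{lemma}\label{lem:group}
Fix a defect $\sigma$ and let $d$ be large. For all but $2^{O(d\log d)}$ isomorphism classes of absolutely irreducible modules of dimension $d$ and defect $\sigma$, the image $G$ of $\Delta$ is $\Omega^\pm_d(2)$ if there is an invariant quadratic form, and $\Sp_d(2)$ otherwise.
\end{lemma}

\begin{proof}
Being perfect, $G$ lies in the stated group. We go through the cases (a)--(e) of Section \ref{sec:dessins}. A perfect group that normalizes a finite field centralizes it, so (a) does not occur. By \eqref{abc},
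\begin{equation}\label{seventh}
2a-d=d/7+O(1),\qquad 3b-d=-d/7+O(1).
\end{equation}

In case (b), $G$ permutes $t\ge2$ summands $X_i$ transitively. Let $x$ fix $r$ of them and $y$ fix $s$ of them. For a summand fixed by $x$ put $\rho_i=2\dim X_i^x-\dim X_i$. For one fixed by $y$ put $\chi_i=3\dim X_i^y-\dim X_i$. Then $\sum\rho_i=2a-d$ and $\sum\chi_i=3b-d$, so $r,s\ge1$. The self-dual representation $\bigoplus_i\End X_i$ has dimension $d^2/t$ and a one-dimensional space of invariants. On it the fixed spaces of $x,y,z$ have dimensions
\[
\frac{d^2}{2t}+\frac12\sum\rho_i^2,\qquad\frac{d^2}{3t}+\frac16\sum\chi_i^2,\qquad\text{at least }\frac{d^2}{7t}.
\]
The inequalities of Scott and Cauchy--Schwarz give
\[
\frac{(2a-d)^2}{2r}+\frac{(3b-d)^2}{6s}\le\frac{d^2}{42t}+2 .
\]
As $t\le d$, it follows from \eqref{seventh} that $3/r+1/s\le(7+o(1))/t$. Formula \eqref{hurwitz} for the action on the summands gives $21r+28s\le t+84$. Hence
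\[
175=(\sqrt{63}+\sqrt{28})^2\le\Bigl(\frac3r+\frac1s\Bigr)(21r+28s)\le(7+o(1))\Bigl(1+\frac{84}{t}\Bigr).
\]
This forces $t\le3$. But a perfect group has no transitive action of degree $2$ or $3$.

In case (c), $V'$ and $V''$ are irreducible modules, and one of them has dimension greater than $6$. The number $2a-d$ counts the Jordan blocks of $x$ of size one, so $(2a-d)/d$ is multiplicative in tensor products. This ratio is at most $1/7$ for a factor of dimension greater than $6$, by Lemma \ref{lem:defect}. It is at most $2/3$ for a smaller factor, since $x$ acts nontrivially on it. So it is at most $2/21$ for $V$, contrary to \eqref{seventh}.

In case (d) there are $O(\log d)$ groups up to conjugacy in $\mathrm{GL}_d(2)$, each of order $2^{O(d)}$. They account for $2^{O(d)}$ classes.

In case (e) the perfect group $G$ lies in the socle $S$. The module is determined by $S$, an irreducible $\F_2S$-module and a pair of elements of $S$. Each $S$ thus contributes at most $|S|^3$ classes. The total is at most $2^{12d+1}+2\,((d+2)!)^3=2^{O(d\log d)}$.
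\end{proof}

\subsection{The symplectic polar spaces}

We prove Theorem \ref{thm:W}(ii). Take the list of special blocks in the row of Table \ref{tab:main} that contains $n$. Their defects add up to the $\sigma$ of that row. Their dimensions add up to $28,114,74,34,22,108,68$ in the seven rows, which is congruent to $2n$ modulo $14$ in each case. The condition $\dim V=2n$ therefore fixes the integer $m+l$. The values of $m$ with $m/200\le l\le m/100$ fill an interval whose length grows linearly with $n$, so one of them is coprime to $j$.

Lemma \ref{lem:many} now gives $2^{\Omega(n^2)}$ absolutely irreducible modules of dimension $2n$ and defect $\sigma$. None has an invariant quadratic form, by Lemmas \ref{lem:twist} and \ref{lem:special}. By Lemma \ref{lem:group}, all but $2^{O(n\log n)}$ of them have image $\Sp_{2n}(2)$. Each of these gives a pre-clean \textit{dessin} that generates $\cW_n$, and its genus is $g_n$ by \eqref{abc} and \eqref{genus}.

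An isomorphism between two such \textit{dessins} preserves the geometry that they generate, so it is linear and is an isomorphism of modules. Hence there are $2^{\Omega(n^2)}$ non-isomorphic \textit{dessins}. There are at most $|\Sp_{2n}(2)|^2=2^{O(n^2)}$. \qed

\subsection{The hyperbolic and elliptic quadrics}

We complete the proof of Theorem \ref{thm:Q}. On $U,E,B,\bar B$ the quadratic form $Q(S)=|S|/2\bmod2$ is invariant. The handle used for $M_4$ has $12+2+6+6=26$ points, so $Q(v)=1$. Hence $T_v$ and $T_{yv}$ preserve $Q$, and $M_4$ has an invariant quadratic form.

The form on $U$ is hyperbolic, since the sum of the simplex code of length $7$ and the extended Hamming code of length $8$ is a totally singular subspace of dimension $7$. The trace of its scalar extension is an invariant hyperbolic form on $V_1$. On $C$ the form $\sum_ip_i\bar p_i$ is invariant. It is elliptic, being a sum of seven anisotropic planes.

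Take a list of $j$ copies of $M_4$, where $j$ is odd, $1\le j\le13$ and $40j\equiv2n\pmod{14}$. We can choose $m$ coprime to $j$ and of either parity. As $m+l$ is fixed, changing the parity of $m$ changes the parity of the number of copies of $C$, and hence the type of the form on $V$. So both types occur.

By Lemmas \ref{lem:twist}, \ref{lem:many} and \ref{lem:group}, for each sign there is a module of defect $(0,2j,0)$ with image $\Omega^\pm_{2n}(2)$. It gives a pre-clean \textit{dessin} generating $\cQ_n^\pm$. Here $a=4d/7-O(1)$, so $f_x=2^{a-1}+O(2^n)$ has order $N^{4/7}$. Formula \eqref{hurwitz} gives the required upper bound. \qed

\section{Conclusion}
\label{sec:end}

The planar \textit{dessin} for GQ(2,\,2) in \cite{PGHS} is optimal for two qubits. We have found the genus and the passport of the optimal \textit{dessins} for every large number of qubits. They are governed by three linear inequalities, which come from the trivial group, $\mathrm{SL}_2(8)$ and $\mathrm{SL}_3(2)$, and the gluing construction shows that the optimum allowed by these inequalities is attained.

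We have not computed the threshold for $n$ in Theorem \ref{thm:W}. Our counting argument makes it large, and some threshold is needed, since the formula would give $g_3=-1$. The least genus for intermediate numbers of qubits remains open, as does its exact value for the quadrics. It would also be interesting to know which exponent replaces $4/7$ for qudits of odd prime dimension.

\end{document}
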